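# A short proof of the random fluid limit for the Bitcoin-inspired infinite-server queue

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frolkova and Mandjes proved that the $G/M/\infty$ queue with FIFO- or LIFO-batch departures has a random fluid limit of growth-collapse type. We give a short, self-contained proof. The limit is a minimum over the points of a planar Poisson process. The scaled queue is exactly the same minimum, with the heights of the points rounded down and the linear drift replaced by the arrival process. Convergence follows by comparing the two minima term by term. The proof also removes the restriction on the initial law, replaces the renewal assumption by a law of large numbers, and gives an explicit error bound.

## 1. The theorem

Customers arrive at an infinite-server station and line up in order of arrival. Let $A(t)<\infty$ be the number of arrivals in $(0,t]$, and let $Q(t)$ be the number of customers present at time $t$. All service times, including those of the initial customers, are i.i.d. exponential with rate $\mu$ and independent of $(Q(0),A)$. A customer who completes service leaves together with everyone in front of him (*FIFO batches*) or, in the second version of the model, everyone behind him (*LIFO batches*).

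The law of $A$ is fixed, and we assume only that

$$
A(t)/t\to\lambda\in(0,\infty)\quad\text{a.s. as } t\to\infty. \tag{LLN}
$$

Every renewal process of rate $\lambda$ satisfies this. Put $\rho=\lambda/\mu$ and $r=\sqrt\rho$, let $\mu\to0$ so that $r\to\infty$, and define

$$
q_r(t)=\frac{Q(rt)}{r},\qquad a_r(t)=\frac{A(rt)}{r}.
$$

Let $\mathbf D$ be the space of càdlàg functions $[0,\infty)\to[0,\infty)$ with the Skorokhod $J_1$ topology.

**Theorem.** *Assume (LLN), and suppose that $q_r(0)\Rightarrow\xi_0$, where $\xi_0$ has an arbitrary law on $[0,\infty)$. Under either discipline, $q_r\Rightarrow R$ in $\mathbf D$. The process $R$ starts at $\xi_0$ and jumps downward at finite times $0<\tau_1<\tau_2<\cdots$. With $\tau_0=0$, its law is determined by the following properties.*

*(i) For $t\in[\tau_{n-1},\tau_n)$ we have $R(t)=R(\tau_{n-1})+\lambda(t-\tau_{n-1})$. In particular, $\tau_n-\tau_{n-1}=\big(R(\tau_n-)-R(\tau_{n-1})\big)/\lambda$.*

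*(ii) The levels $R(\tau_0),R(\tau_1-),R(\tau_1),R(\tau_2-),\dots$ form a Markov chain with*

$$
\begin{aligned}
\mathbb P\{R(\tau_n-)\ge y\mid R(\tau_{n-1})=x\}&=e^{-(y^2-x^2)/2}, && y>x,\\
\mathbb P\{R(\tau_n)\le z\mid R(\tau_n-)=y\}&=z/y, && 0<z<y.
\end{aligned}
$$

*(iii) $\tau_n\to\infty$ a.s.*

## 2. Previous work and what is new

**The known proof.** For renewal arrivals and a deterministic or absolutely continuous $\xi_0$, this is Theorem 1 of Frolkova and Mandjes [5]. (Numbering refers to the arXiv version, where $t-\tau_{n-1}$ in (i) is misprinted as $t-\tau_n$.) To my knowledge, theirs is the only proof in the literature. It uses three propositions and seven lemmas, and it quotes a theorem of Last for (iii).

That proof builds on work on Markovian congestion-control schemes by Dumas, Guillemin and Robert [1] and by Guillemin, Robert and Zwart [6]. As [5] explains, the generator argument of those papers does not apply directly, because $Q$ is not Markov. Fralix [4] later used Palm calculus to rederive the stationary law of the queue and to study the time-dependent behavior of variants.

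**Ideas used here.** For $\lambda=1$, the limit $R$ is the *Rayleigh process* of Evans, Pitman and Winter [3, Section 8]. Its representation as a minimum over Poisson points is theirs. They also obtained it as the scaling limit of a discrete-time Markov chain [3, Corollary 8.2].

Schweinsberg [8] obtained the same limit for loop-erased random walks. He divides the Poisson plane into small squares and proves a deterministic bound, at grid times, between $R$ and the resulting chain. He couples this chain to the walk with high probability, and then proves finite-dimensional convergence and relative compactness separately.

The observation that the two batch disciplines have the same transition rates is from [5]. No result of these papers is assumed below.

**What is new.** Rounding only the *heights* of the Poisson points gives an *exact* copy of the scaled queue, for every $r$ and every arrival path. The queue and its limit are then given by one formula, and the functional limit theorem reduces to the inequality (3) below.

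| Part of the proof in [5] | Replacement |
|---|---|
| Inductive limit theorem for an embedded chain (Propositions 1–3, Lemmas 7, 9, 10) | No embedded chain for the queue; one integral, (5), for the limit |
| Excluding multiple departures between arrivals (Lemmas 8, 11) | Not needed |
| Finite-dimensional convergence and relative compactness (Lemmas 12, 13) | Inequality (3) |
| Non-explosion theorem of Last | A bounded set contains finitely many Poisson points |

The extension to arbitrary initial laws and to all arrival processes satisfying (LLN) takes no extra work. The initial state may even depend on the arrival process.

**Standard tools.** Besides the basic properties of Poisson processes, we use two textbook facts.

* The $J_1$ topology has a metric $d$ such that $d(u,v)\le\sup_{t\le T}|u(t)-v(t)|+e^{-T}$ for all $T$. (Take the identity time change in the metric of [2, Section 3.5].) As in any metric space, weak convergence can be tested on bounded Lipschitz functions.
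* The Mecke formula [7, Theorem 4.1]: if $\Pi$ is a Poisson process with intensity $\lambda\,dp$ on a planar domain and $G\ge0$ is measurable, then $\mathbb E\sum_{p\in\Pi}G(p,\Pi)=\lambda\int\mathbb E\,G(p,\Pi\cup\{p\})\,dp$.

## 3. Proof of the theorem

### The formula

Let $x\ge0$, and let $a$ be nondecreasing and right-continuous with $a(0)=0$. Let $P\subset(0,\infty)\times[0,\infty)$ be a set of points $(s,y)$, each with a *time* $s$ and a *height* $y$. Assume that the times are distinct and that each bounded set contains finitely many points. Define $\Phi=\Phi[x,a,P]$ by

$$
\Phi(t)=\min\big\{\,y+a(t)-a(s)\;:\;(s,y)\in P\cup\{(0,x)\},\ s\le t\,\big\}. \tag{1}
$$

Thus $\Phi\ge0$, and $\Phi-a$ is the running minimum of the numbers $y-a(s)$. For $t\le T$, a point with $y>x+a(T)$ gives a larger term than $(0,x)$, so only finitely many points matter. This has two consequences.

* **(F1)** $\Phi-a$ is a nonincreasing, right-continuous step function that starts at $x$ and has finitely many steps in each bounded interval.
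* **(F2)** Steps occur only at times of points of $P$. If $(s,y)\in P$ and $a$ is continuous at $s$, then $\Phi(s)=\min\{\Phi(s-),y\}$.

In words, $\Phi$ grows like $a$ and drops onto every point that appears below it.

Let $\Pi$ be a Poisson process on $(0,\infty)^2$ with intensity $\lambda\,ds\,dy$, independent of $(Q(0),A,\xi_0)$. Write $\ell(t)=\lambda t$ and put

$$
\Pi_r=\big\{(s,\lfloor ry\rfloor/r):(s,y)\in\Pi\big\},\qquad R_x=\Phi[x,\ell,\Pi],\qquad R=R_{\xi_0}.
$$

Almost surely, $\Pi$ and all the $\Pi_r$ satisfy the conditions imposed on $P$.

### Step 1. The queue is given by the formula

We claim that, under either discipline, the scaled queue can be realized as

$$
q_r=\Phi[q_r(0),a_r,\Pi_r]. \tag{2}
$$

Condition on $(Q(0),A)$, so that the initial state and the arrival epochs are deterministic. Almost surely, no point of $\Pi$ occurs at a jump time of $a_r$. Both sides of (2) start at $q_r(0)$ and make the same upward jumps as $a_r$. It remains to compare their dynamics between arrivals.

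*The queue.* When $i$ customers are present, their residual service times are i.i.d. exponential with rate $\mu$, whatever the past. A completion by the $k$-th in line leaves $i-k$ customers under FIFO and $k-1$ under LIFO. In both cases each $j\in\{0,\dots,i-1\}$ arises from exactly one $k$. So $q_r$ evolves as the Markov chain that jumps from $i/r$ to each $j/r$ with $j<i$ at rate $r\mu=\lambda/r$.

*The formula.* The points of $\Pi_r$ at height $j/r$ come from the strip $j/r\le y<(j+1)/r$. For $j=0,1,\dots$, their times therefore form independent Poisson processes of rate $\lambda/r$. By (F2), such a point sends the state $i/r$ to $j/r$ if $j<i$, and otherwise does nothing. This is the same Markov chain, which proves the claim.

From now on $q_r$ is the version (2).

### Step 2. Convergence

By (1) and (2), both $q_r(t)$ and $R_{q_r(0)}(t)$ are minima over the points $(s,y)\in\Pi\cup\{(0,q_r(0))\}$ with $s\le t$. Their respective terms are

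$$
\frac{\lfloor ry\rfloor}{r}+a_r(t)-a_r(s)\qquad\text{and}\qquad y+\lambda t-\lambda s.
$$

(Rounding does not change $q_r(0)$, since $rq_r(0)$ is an integer.) Two minima differ by at most the supremum of the differences between corresponding terms. Hence, for every $T$,

$$
\boxed{\ \sup_{t\le T}\big|q_r(t)-R_{q_r(0)}(t)\big|\ \le\ \frac1r+2\sup_{t\le T}|a_r(t)-\lambda t|.\ } \tag{3}
$$

For the same reason,

$$
\sup_{t\ge0}|R_x(t)-R_{x'}(t)|\le|x-x'|. \tag{4}
$$

By (LLN), for each $\varepsilon>0$ there is an a.s. finite $C$ such that $|A(u)-\lambda u|\le C+\varepsilon u$ for all $u\ge 0$. Thus $\sup_{t\le T}|a_r(t)-\lambda t|\le C/r+\varepsilon T$, and the right side of (3) tends to $0$ a.s. It follows that $d(q_r,R_{q_r(0)})\to0$ in probability.

Let $f:\mathbf D\to\mathbb R$ be bounded and Lipschitz. By (4), the function $\varphi(x)=\mathbb E f(R_x)$ is bounded and continuous. Since $q_r(0)$ and $\xi_0$ are independent of $\Pi$,

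$$
\mathbb E f(q_r)=\mathbb E f(R_{q_r(0)})+o(1)=\mathbb E\varphi(q_r(0))+o(1)\longrightarrow\mathbb E\varphi(\xi_0)=\mathbb E f(R).
$$

So $q_r\Rightarrow R$ in $\mathbf D$.

### Step 3. The law of the limit

By (F1), $R$ grows at rate $\lambda$ between downward jumps and has finitely many jumps in each bounded interval. This gives (i) and (iii).

For (ii), condition on $\xi_0=x$. Let $W=\{(s,z):s>0,\ 0<z<x+\lambda s\}$, and let $W_s$ be the part of $W$ strictly before time $s$. The mean number of points of $\Pi$ in $W_s$ is

$$
\lambda\int_0^s(x+\lambda u)\,du=\frac{(x+\lambda s)^2-x^2}{2}.
$$

This is finite and tends to infinity with $s$, so $\Pi\cap W$ a.s. has an earliest point $(\tau,Z)$. By (F2),

$$
\tau_1=\tau<\infty,\qquad R(\tau_1-)=x+\lambda\tau,\qquad R(\tau_1)=Z.
$$

Put $\theta_s\Pi=\{(u-s,y):(u,y)\in\Pi,\ u>s\}$. For fixed $s$, this is a copy of $\Pi$ that is independent of $\Pi\cap W_s$. Neither set changes when a point with time $s$ is added to $\Pi$. For measurable $g,h\ge0$, the Mecke formula therefore gives

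$$
\begin{aligned}
\mathbb E\big[g(\tau,Z)\,h(\theta_\tau\Pi)\big]
&=\mathbb E\sum_{(s,z)\in\Pi\cap W}g(s,z)\,\mathbf 1\{\Pi\cap W_s=\emptyset\}\,h(\theta_s\Pi)\\
&=\mathbb E h(\Pi)\iint_W g(s,z)\,e^{-((x+\lambda s)^2-x^2)/2}\,\lambda\,ds\,dz .
\end{aligned} \tag{5}
$$

Substituting $y=x+\lambda s$ shows that $(R(\tau_1-),R(\tau_1))$ has density

$$
y\,e^{-(y^2-x^2)/2}\cdot\frac1y,\qquad y>x,\quad 0<z<y.
$$

The two factors are the densities of the two transitions in (ii).

Equation (5) also shows that $\theta_\tau\Pi$ is a copy of $\Pi$ independent of $(\tau,Z)$. In (1), the point $(\tau,Z)$ gives a smaller term than every earlier point, so

$$
R(\tau+\cdot)=\Phi[Z,\ell,\theta_\tau\Pi].
$$

Thus the construction restarts from $Z$ with a fresh Poisson process. By induction, every $\tau_n$ is finite and (ii) holds. ∎

## 4. Complements

The proof of the theorem is complete. This section records a convergence rate and recovers two further statements made in [5].

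### 4.1 A rate of convergence

*Suppose that the inter-arrival times are i.i.d. and positive, with mean $1/\lambda$ and variance $c^2/\lambda^2<\infty$. Then, for fixed $T$,*

$$
\mathbb E\sup_{t\le T}\big|q_r(t)-R_{q_r(0)}(t)\big|\le\frac{3+4c\sqrt{\mathbb EA(rT)+1}}{r}=O(\rho^{-1/4}).
$$

*Proof.* Let $S_n$ be the $n$-th arrival epoch, with $S_0=0$, and consider the martingale $M_n=\lambda S_n-n$. If $A(u)=n$, then $M_n\le\lambda u-A(u)<M_{n+1}+1$. With the stopping time $N=A(rT)+1$, we get

$$
\sup_{u\le rT}|A(u)-\lambda u|\le1+\max_{n\le N}|M_n|.
$$

Doob's $L^2$ inequality and Wald's second identity give $\mathbb E\max_{n\le N}M_n^2\le4c^2\,\mathbb EN$. Insert this in (3), using the Cauchy–Schwarz inequality. Finally, $\mathbb EA(rT)=O(r)$ by the elementary renewal theorem. ∎

### 4.2 Departure times and levels

Frolkova and Mandjes describe the convergence of the departure instants and of the pre- and post-departure levels as "tricky to prove directly". The coupling gives a stronger statement.

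Assume from now on that $Q(0)$ is independent of $A$. Realize all the $q_r(0)$ and $\xi_0$ as quantile transforms of one uniform variable independent of $(A,\Pi)$. Then $q_r(0)\to\xi_0$ a.s. By (3) and (4), $q_r\to R$ a.s., uniformly on bounded intervals.

*Almost surely, for every $T$ and all large $r$, the downward jumps of $q_r$ in $[0,T]$ occur exactly at the jump times of $R$. The pre- and post-jump levels converge.*

*Proof.* For large $r$, both paths stay below $\xi_0+\lambda T+1$ on $[0,T]$, so only a fixed finite set of points $(s,y)\in\Pi$ matters. At such a point, $q_r$ jumps down if and only if $y<q_r(s-)$, and $R$ jumps if and only if $y<R(s-)$.

Since $R(s-)$ depends only on $\xi_0$ and earlier points, the Mecke formula shows that a.s. no point has $y=R(s-)$. As $q_r(s-)\to R(s-)$, the two jump conditions agree for large $r$. The levels converge by uniform convergence. ∎

### 4.3 General cut-offs

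Remark 4 of [5] mentions a variant in which a random fraction of the customers survives each completion. Suppose that a completion with $i$ customers present leaves $\lfloor Bi\rfloor$ of them, where $B$ is a fresh copy of a $[0,1)$-valued random variable.

*Then $q_r\Rightarrow R^B$ in $\mathbf D$, where $R^B$ starts at $\xi_0$, grows at rate $\lambda$, and jumps from $x$ to $Bx$ at rate $\lambda x$.*

*Proof.* Couple the initial states as in §4.2, and mark the points of $\Pi$ with independent copies $b$ of $B$. Let $q_r$ grow like $a_r$ and let $R^B$ grow like $\ell$. At a marked point $(s,y,b)$:

* send $q_r$ to $\lfloor b\,r\,q_r(s-)\rfloor/r$ if $y<q_r(s-)$;
* send $R^B$ to $b\,R^B(s-)$ if $y<R^B(s-)$.

In state $i/r$ the first rule acts at rate $\lambda i/r=r\mu i$, and in state $x$ the second acts at rate $\lambda x$. So both processes have the required laws.

As in §4.2, for large $r$ only a fixed finite set of points matters on $[0,T]$, and a.s. none has $y=R^B(s-)$. Before the first of these points, $q_r\to R^B$ uniformly. Suppose that the convergence is uniform on $[0,s)$, where $s$ is the time of one of these points. For large $r$, either both paths are cut at $s$ or neither is, so $q_r(s)\to R^B(s)$. Since $a_r\to\ell$ uniformly on $[0,T]$, uniform convergence extends up to the next point. By induction, $q_r\to R^B$ a.s., uniformly on $[0,T]$. ∎
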